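\documentclass[runningheads,orivec]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\cost}{\mathsf{cost}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\semr}[1]{\llbracket #1\rrbracket^{\mathrm{rel}}}
\newcommand{\bl}[1]{\overline{#1}^{\bullet}}
\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\sub}[2]{\{#1\,{:=}\,#2\}}
\newcommand{\arr}[1]{\xrightarrow{#1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\leB}{\sqsubseteq_{\mathcal{B}\eta^\infty_{\mathrm{red}}}}
\newcommand{\leP}{\sqsubseteq^{\mathrm{pwc}}}
\newcommand{\leI}{\sqsubseteq^{\mathrm{imp}}}
\newcommand{\leR}{\sqsubseteq^{\mathrm{rel}}}
\newcommand{\RR}{\mathrel{\mathcal{R}}}
\newcommand{\Tup}[1]{\mathsf{T}_{#1}}

\begin{document}
\title{Interaction Improvement without Repainting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
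\maketitle

\begin{abstract}
Lancelot, Manzonetto, McCusker and Vanoni showed that interaction improvement
coincides with the preorder of relational semantics, with the B\"ohm preorder
up to $\eta$-reductions, and with a preorder on colored typings. Their proof
propagates color changes back and forth between a term and its context. We give
a short proof in which nothing propagates: a typing rule that changes the color
of one arrow at unit cost absorbs every mismatch where it arises. A single
coinduction principle then replaces the two separation results that the
original proof imports. Only the Church--Rosser theorem is assumed.
\end{abstract}

\section{Introduction}

Replacing one program by another is safe when no context can observe a loss.
If the observation is termination, this idea gives Morris's contextual
preorder~\cite{Morris}. Sands's \emph{improvement}~\cite{Sands} also asks that
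the replacement never take more steps. Improvement sees costs, but it
distinguishes $\beta$-convertible terms, which ordinary denotational models
identify.

\paragraph{Interactions as Costs.}
The \emph{checkers calculus} of Accattoli et al.~\cite{ALMV} gives a notion of
cost that respects $\beta$-conversion. Abstractions and applications are black
or white, and a step is charged only when the two constructors it consumes have
different colors. An ordinary term is painted black, so its own computations
are free. We call $u$ an \emph{interaction improvement} of $t$ if no colored
context is charged more with $u$ in its hole than with $t$.

\paragraph{The Characterization.}
Lancelot, Manzonetto, McCusker and Vanoni~\cite{LMMV} proved that this preorder
coincides with three others (Theorem~\ref{thm:main} below): the B\"ohm preorder
up to $\eta$-reductions, the inclusion of interpretations in the relational
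model of~\cite{HNPR}, and the \emph{polarized whiter-cheaper} preorder. The
last one asks that every colored typing of $t$ be matched by a typing of $u$ in
which some arrows have become white, with a saving of at least one unit of cost
per arrow. To our knowledge, theirs is the only proof so far.

\paragraph{Where the Work Lies.}
The hard step in~\cite{LMMV} leads from the whiter-cheaper preorder to
interaction improvement. The typing of $u$ has other colors than that of $t$,
so it no longer fits the typing of the context. The context is therefore
\emph{repainted}, which may force a repainting of $u$, and so on until the two
agree. Controlling this process takes a repainting lemma, a commutation lemma,
an iterated form of repainting, and a further induction for applications. The
outcome is that the preorder is compositional. Yet the theorem only needs a
bound on the cost of the resulting program, which suggests a question:
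\begin{center}
Do the colors have to agree at all?
\end{center}

\paragraph{Paying for Mismatches.}
They do not. We add a rule, $\mathsf{flip}$, that changes the color of any one
arrow and raises the cost of the derivation by one. The usual subject reduction
argument shows that derivations with flips still bound the number of
interactions (Theorem~\ref{thm:adequacy}). Now the saving granted by the
whiter-cheaper preorder is just enough to flip the whitened arrows back. Hence
$u$ receives the very environment and type that $t$ had, and the derivation for
the context is reused as it stands (Section~\ref{sec:replace}).

\paragraph{One Principle for Two Separations.}
The other implications also become shorter. To reach the B\"ohm preorder,
\cite{LMMV} combines Hyland's separation theorem~\cite{Hyland} with a B\"ohm-out
lemma, and relies on Breuvart et al.~\cite{BMR} for the relational model. We
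show that it suffices to examine terms $y\,t_1\cdots t_m$
(Lemma~\ref{lem:neutral}). Two typings then settle the relational case, and
three tests settle the contextual one. In the direction from B\"ohm trees to
typings, we postpone $\eta$-reduction to the end of the inductive step. This
removes the need for a separate analysis of infinite $\eta$-expansions of a
variable.

\paragraph{Sources of the Ingredients.}
The theorem, the colored type system and the whiter-cheaper preorder are
from~\cite{LMMV}, as is the use of induction on derivations in
Theorem~\ref{thm:BP}. Quantitative subject reduction goes back to de
Carvalho~\cite{Carvalho}; see also~\cite{BKV}. The rule $\mathsf{flip}$ is a
priced form of the subsumption rule of intersection types~\cite{BCD}. Reading a
term as the least cost of each typing is in the spirit of weighted relational
models~\cite{LairdMMP} and their metric interpretation~\cite{BP}. The
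coinductive view of B\"ohm trees is Lassen's~\cite{Lassen}. Tuplers of various
arities and selectors come from B\"ohm's technique~\cite{Bohm,Barendregt},
which was adapted to interaction counting in~\cite{ALMV}. The agreement of the
relational and B\"ohm preorders is due to~\cite{BMR}, following Ronchi Della
Rocca's result for a filter model~\cite{Ronchi}. We reprove it with the
familiar device of letting a long type play the role of a fresh atom.

\section{The Checkers Calculus}

We write $\Lambda$ for the set of $\lambda$-terms modulo $\alpha$-conversion,
and $t\Downarrow h$ when the head reduction of $t$ ends in the head normal form
(hnf) $h$. The Church--Rosser theorem~\cite{Barendregt} is used in the
following form: two $\beta$-convertible hnfs have the same leading
abstractions, the same head variable, the same number of arguments, and
$\beta$-convertible corresponding arguments.

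\subsection{Terms and Reductions}

Let $c,d$ range over the colors $\circ$ and $\bullet$. Put $\delta(c,d)=0$ if
$c=d$, and $\delta(c,d)=1$ otherwise.

\begin{definition}
\emph{Checkers terms} are given by
$s,r ::= x\mid\lambda_c x.s\mid s\cdot^d r$.
A \emph{step} contracts a subterm $(\lambda_c x.s)\cdot^d r$ to $s\sub{x}{r}$
and has \emph{weight} $\delta(c,d)$. It is \emph{silent} if its weight is $0$,
and an \emph{interaction} otherwise. It is a \emph{head step} if it takes place
in a context
$\lambda_{c_1}x_1\ldots\lambda_{c_n}x_n.\plug{\cdot}\cdot^{d_1}s_1\cdots^{d_m}s_m$.
\end{definition}
We abbreviate $s\cdot^\circ r$ and $s\cdot^\bullet r$ to $s\circ r$ and
$s\bullet r$. Applications of either color associate to the left, and
$s\bullet\vec r$ stands for $s\bullet r_1\bullet\cdots\bullet r_n$. A
\emph{checkers context} $C$ is a checkers term with one hole, and filling the
hole may capture variables.

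For $t\in\Lambda$, the term $\bl t$ is $t$ with every constructor black. The
$\beta$-steps and head steps of $t$ correspond to the steps and head steps of
$\bl t$, all of which are silent.

\subsection{Costs and Improvement}

Head reduction is deterministic. We let $\cost(s)$ be the total weight of the
head reduction of $s$ if it terminates, and $\infty$ otherwise.

\begin{definition}[Interaction improvement]
For $t,u\in\Lambda$, we write $t\leI u$ if
$\cost(C\plug{\bl u})\le\cost(C\plug{\bl t})$ for every checkers context $C$.
\end{definition}

\section{Checkers Relational Semantics with Flips}

\subsection{The Type System}

Fix any nonempty set of atoms $A$. \emph{Linear types} and \emph{multi types}
are given by
\[
L ::= A \mid M\arr{c}L, \qquad\qquad M ::= [L_1,\dots,L_n]\quad(n\ge0).
\]
Multi types are multisets, with sum $+$ and empty multiset $\zero$. An
\emph{environment} $\Gamma$ maps variables to multi types, almost all of them
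$\zero$. Environments are added pointwise.

\begin{figure}[t]
\[
\frac{}{x:[L]\vdash^0 x:L}\;\mathsf{ax}
\qquad\qquad
\frac{\Gamma,x:M\vdash^k s:L}{\Gamma\vdash^k\lambda_c x.s:M\arr{c}L}\;\lambda
\]
\[
\frac{\Gamma\vdash^k s:[L_i]_{i\in I}\arr{c}L
      \qquad(\Delta_i\vdash^{k_i}r:L_i)_{i\in I}}
     {\Gamma+\sum_i\Delta_i\vdash^{k+\sum_ik_i+\delta(c,d)}s\cdot^d r:L}\;@
\]
\[
\frac{\Gamma\vdash^k s:L\qquad
      \text{$L'$ is $L$ with the color of one arrow changed}}
     {\Gamma\vdash^{k+1}s:L'}\;\mathsf{flip}
\]
\caption{Checkers multi types, extended with $\mathsf{flip}$.}
\label{fig:types}
\end{figure}

The rules are in Figure~\ref{fig:types}. The number $k$ in the conclusion of a
derivation $\pi$ is its \emph{index}, and the number $|\pi|$ of its $@$-rules
is its \emph{size}. A derivation is \emph{pure} if it does not use
$\mathsf{flip}$. Pure derivations are those of~\cite{LMMV}, where the right
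premises of $@$ are first collected by a separate rule. The \emph{colored
interpretation} of $s$ is the set of its \emph{typings}:
\[
\sem s=\{(\Gamma,L,k)\mid \Gamma\vdash^k s:L\text{ has a pure derivation}\}.
\]
There is no weakening, and $\mathsf{flip}$ leaves the environment alone. So in
any derivation of $\Gamma\vdash^k s:L$, the multiset $\Gamma(x)$ lists the types
of the axioms for the free variable $x$.

\begin{lemma}[Substitution]\label{lem:subst}
\begin{enumerate}
\item Let $\pi$ derive $\Gamma,x:[L_i]_{i\in I}\vdash^k s:L$ and let $\rho_i$
derive $\Delta_i\vdash^{k_i}r:L_i$ for $i\in I$. Then
$\Gamma+\sum_i\Delta_i\vdash^{k+\sum_ik_i}s\sub xr:L$ has a derivation of size
$|\pi|+\sum_i|\rho_i|$, which is pure if $\pi$ and the $\rho_i$ are.
\item Every pure derivation for $s\sub xr$ arises in this way from pure
derivations.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the bound variables of $s$ outside $\fv(r)\cup\{x\}$. For (1), the axioms
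for $x$ in $\pi$ are $x:[L_i]\vdash^0x:L_i$, one for each $i\in I$. Replace the
$i$-th by $\rho_i$, and substitute $r$ for $x$ in the terms of the remaining
rules. These rules keep their types and their contributions to the index, and
they pass the $\Delta_i$ down to the conclusion. For (2), a pure derivation for
$s\sub xr$ follows the syntax of $s$ until it meets copies of $r$. Call
$\rho_i$ the subderivations found there, and replace each by the axiom for $x$
with the same type to obtain $\pi$.\qed
\end{proof}

\begin{proposition}[Subject reduction and expansion]\label{prop:sr}
Let $s\to s'$ be a head step of weight $e$.
\begin{enumerate}
\item If $\pi$ derives $\Gamma\vdash^k s:L$, then some $\pi'$ with
$|\pi'|<|\pi|$ derives $\Gamma\vdash^{k'}s':L$ with $k'\le k-e$. If $\pi$ is
pure, then $\pi'$ is pure and $k'=k-e$.
\item If $(\Gamma,L,k)\in\sem{s'}$, then $(\Gamma,L,k+e)\in\sem s$.
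\end{enumerate}
\end{proposition}
\begin{proof}
The hole of a head context is not inside an argument, so every derivation types
it exactly once. We may thus assume that $s=(\lambda_cx.p)\cdot^d r$, so that
$e=\delta(c,d)$, and that $\pi$ ends with $@$.

(1) The left premise of this rule is obtained from some
$\Gamma_0,x:M\vdash^j p:L_0$ by the rule $\lambda$, followed by flips that turn
$M\arr{c}L_0$ into $M'\arr{c'}L$. Say that $a$ of them act on the domain, $b$ on
the codomain, and $f$ on the outer arrow. The right premises give $r$ the types
in $M'$, with total index $l$. Thus
\[
k=j+l+a+b+f+\delta(c',d).
\]
Perform the $a$ flips backwards below the right premises, which gives $r$ the
types in $M$. Apply Lemma~\ref{lem:subst}(1), and perform the $b$ flips below
the result. This derives $\Gamma\vdash^{k'}p\sub xr:L$ with one $@$-rule fewer
and with $k'=j+l+a+b$. Finally,
\[
k-k'=f+\delta(c',d)\ \ge\ \delta(c,c')+\delta(c',d)\ \ge\ \delta(c,d).
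\]
If $\pi$ is pure, then $a=b=f=0$ and $c'=c$, so equality holds.

(2) Split the derivation by Lemma~\ref{lem:subst}(2), then apply $\lambda$
and $@$.\qed
\end{proof}

In particular, flips cannot make a term look cheaper than it is.

\begin{theorem}[Adequacy]\label{thm:adequacy}
Every derivation for $s$ has index at least $\cost(s)$. If $\cost(s)$ is finite,
then some pure derivation for $s$ has index $\cost(s)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:sr}(1), each head step decreases the size of a
derivation, and decreases its index by at least the weight of the step. This
proves the first claim. An hnf with body $y\cdot^{d_1}s_1\cdots^{d_m}s_m$ has a
pure derivation of index $0$, in which $y$ has type
$\zero\arr{d_1}\cdots\zero\arr{d_m}A$. The second claim follows by
Proposition~\ref{prop:sr}(2).\qed
\end{proof}

\begin{corollary}\label{cor:basic}
\begin{enumerate}
\item A silent step, in any position, preserves $\sem{\cdot}$ and $\cost$.
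\item If $s\cdot^d r$ or $s\sub xr$ has finite cost, then so has $s$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) A silent redex and its contractum have the same typings by
Proposition~\ref{prop:sr}. Moreover, $\sem{C\plug s}$ depends only on $C$ and
$\sem s$, and $\sem s$ determines $\cost(s)$ by Theorem~\ref{thm:adequacy}.
(2) A pure derivation for either term yields one for $s$, by the rule $@$ or by
Lemma~\ref{lem:subst}(2).\qed
\end{proof}

\subsection{Two Preorders on Interpretations}

\paragraph{Plain Types.}
Dropping colors and indices from $\mathsf{ax}$, $\lambda$ and $@$ leaves the
usual multi type system, which presents the relational model $\mathcal E$
of~\cite{HNPR,BMR}. Let $\semr t$ be the set of pairs $(\Gamma,L)$ that it
derives for $t\in\Lambda$. We write $t\leR u$ if $\semr t\subseteq\semr u$.

A pure derivation for $\bl t$ erases to a plain derivation for $t$. Every plain
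derivation is such an erasure, as one sees by painting all its arrows black.
Hence
\begin{equation}\label{eq:erase}
\semr t\text{ is the image of }\sem{\bl t}
\text{ under erasure of colors and indices.}
\end{equation}
It follows that $\semr t$ is invariant under $=_\beta$, and is nonempty exactly
when $t$ is head normalizing.

\paragraph{Whitening.}
Each occurrence of an arrow has a \emph{polarity}. In $M\arr cL$ the outer arrow
is positive, the arrows of $L$ keep their polarity, and those of the types in
$M$ have it reversed. In a pair $\plug{\Gamma,L}$ the arrows of $L$ keep their
polarity, and those of the types in $\Gamma$ have it reversed. We write
$\plug{\Gamma',L'}\le^+_w\plug{\Gamma,L}$ if the first pair results from the
second by turning $w$ positive black arrows white. This is the relation that
\cite{LMMV} generates by inference rules.

\begin{definition}[Polarized whiter-cheaper preorder]
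Write $(\Gamma',L',k')\preceq(\Gamma,L,k)$ if
$\plug{\Gamma',L'}\le^+_w\plug{\Gamma,L}$ for some $w$ with $k'+w\le k$. For
$t,u\in\Lambda$, we write $t\leP u$ if for every $\tau\in\sem{\bl t}$ there is
$\tau'\in\sem{\bl u}$ with $\tau'\preceq\tau$.
\end{definition}
The relation $\preceq$ is a preorder, because successive whitenings affect
distinct arrows and their numbers add up. Also, abstracting a variable changes
no polarity, so
\begin{equation}\label{eq:abs}
\begin{split}
&((\Gamma',x:M'),L',k')\preceq((\Gamma,x:M),L,k)\\
&\qquad\text{implies}\quad
(\Gamma',M'\arr\bullet L',k')\preceq(\Gamma,M\arr\bullet L,k).
\end{split}
\end{equation}

\section{The B\"ohm Preorder up to $\eta$-Reductions}

\begin{definition}\label{def:bohm}
The relation $\leB$ is the largest $\mathcal R\subseteq\Lambda\times\Lambda$
such that, whenever $t\RR u$ and $t$ is head normalizing, we have
\[
t\Downarrow\lambda x_1\ldots x_{n+p}.y\,t_1\cdots t_{m+p}
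\qquad\text{and}\qquad
u\Downarrow\lambda x_1\ldots x_n.y\,u_1\cdots u_m
\]
for some $n,m,p\ge0$ and distinct variables $x_i$, where
\begin{itemize}
\item $x_{n+1},\dots,x_{n+p}$ are not free in $y\,u_1\cdots u_m$;
\item $t_i\RR u_i$ for $1\le i\le m$, and $t_{m+j}\RR x_{n+j}$ for
$1\le j\le p$.
\end{itemize}
\end{definition}

\subsection{From B\"ohm Trees to Typings}

In this subsection all terms are black, and we leave the painting implicit.

\begin{lemma}\label{lem:eta}
If $z\notin\fv(t)$, then $\lambda\vec x.\lambda z.tz\leP\lambda\vec x.t$.
\end{lemma}
\begin{proof}
By~\eqref{eq:abs} we may assume that $\vec x$ is empty. In a pure derivation for
$\lambda z.tz$, the right premises of the application are axioms for $z$, and
they are the only such axioms. So the typing derived is
$(\Gamma,M\arr\bullet L,k+\delta(c,\bullet))$, where $(\Gamma,M\arr cL,k)$ is a
typing of $t$. If $c=\bullet$, the two typings are equal. If $c=\circ$, the
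second has one positive arrow whitened and is cheaper by one.\qed
\end{proof}

\begin{theorem}\label{thm:BP}
If $t\leB u$, then $t\leP u$.
\end{theorem}
\begin{proof}
We prove, for all $t\leB u$, that if a pure derivation $\pi$ gives $t$ the typing
$\tau$, then $u$ has a typing $\tau'\preceq\tau$. The proof is by induction on
$|\pi|$.

By Theorem~\ref{thm:adequacy}, $t$ is head normalizing. Take the two hnfs of
Definition~\ref{def:bohm} and put $u_{m+j}=x_{n+j}$, so that $t_i\leB u_i$ for
all $i\le q:=m+p$. By Proposition~\ref{prop:sr}(1), $\tau$ has a pure derivation
of size at most $|\pi|$ for the hnf of $t$. Above its final $\lambda$-rules, this
derivation gives $y\,t_1\cdots t_q$ a typing
\[
\Big(y:[H]+\sum_{i,j}\Delta_{ij},\ \ L,\ \
\sum_i\delta(c_i,\bullet)+\sum_{i,j}k_{ij}\Big),
\qquad
H=[L_{1j}]_j\arr{c_1}\cdots[L_{qj}]_j\arr{c_q}L .
\]
Here each $(\Delta_{ij},L_{ij},k_{ij})$ is a typing of $t_i$ with a derivation of
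size less than $|\pi|$. By induction, $u_i$ has a typing
$(\Delta'_{ij},L'_{ij},k'_{ij})$ that whitens $w_{ij}$ positive arrows of it,
with $k'_{ij}+w_{ij}\le k_{ij}$.

Let $H'$ be $H$ with each $L_{ij}$ replaced by $L'_{ij}$. The same rules give
$y\,u_1\cdots u_q$ the displayed typing with $H',\Delta'_{ij},k'_{ij}$ in place
of $H,\Delta_{ij},k_{ij}$. The whitened arrows are still positive. Indeed,
$\Delta_{ij}$ stays in the environment, and the polarities of $L_{ij}$ are
reversed twice, since it lies in a domain of $H$ and $H$ lies in the
environment. So the new typing whitens $\sum w_{ij}$ positive arrows and is
cheaper by at least that much.

By~\eqref{eq:abs}, the term $\lambda x_1\ldots x_{n+p}.y\,u_1\cdots u_q$ has a
typing $\preceq\tau$. Applying Lemma~\ref{lem:eta} $p$ times, so has the hnf of
$u$. By Corollary~\ref{cor:basic}(1), so has $u$.\qed
\end{proof}

\subsection{Two Ways Back to B\"ohm Trees}

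Call a relation $\mathcal R$ on $\Lambda$ \emph{stable} if it is closed under
$\beta$-conversion of either side, and $t\RR u$ implies $tx\RR ux$ for every
variable $x$.

\begin{lemma}[Neutral terms suffice]\label{lem:neutral}
Let $\mathcal R$ be stable. Suppose that $y\,t_1\cdots t_m\RR u$ always implies
$u=_\beta y\,u_1\cdots u_m$ for some terms $u_i$ with $t_i\RR u_i$. Then
$\mathcal R$ is included in $\leB$.
\end{lemma}
\begin{proof}
We check the condition of Definition~\ref{def:bohm}. Let $t\RR u$ and
$t\Downarrow\lambda x_1\ldots x_q.y\,t_1\cdots t_l$, with the $x_i$ distinct and
not free in $t$ or $u$. Stability gives $y\,t_1\cdots t_l\RR u\vec x$. Hence
$u\vec x=_\beta y\,u'_1\cdots u'_l$ with $t_i\RR u'_i$.

By Corollary~\ref{cor:basic}, $u$ is head normalizing. Its hnf has at most $q$
leading abstractions, since otherwise $u\vec x$ would also convert to an hnf
that begins with an abstraction. Write it as
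$\lambda x_1\ldots x_n.y'u_1\cdots u_m$, where $q=n+p$. The variables $x_{n+j}$
are not free in its body, and
\[
y\,u'_1\cdots u'_l\ =_\beta\ u\vec x\ =_\beta\
y'u_1\cdots u_m\,x_{n+1}\cdots x_{n+p}.
\]
By Church--Rosser, $y'=y$, $l=m+p$, and corresponding arguments are convertible.
Stability gives $t_i\RR u_i$ and $t_{m+j}\RR x_{n+j}$.\qed
\end{proof}

\paragraph{Separating by Types.}
Write $\zero^j\to L$ for $\zero\to\cdots\to\zero\to L$ with $j$ displayed
arrows. The \emph{length} of a plain type $M_1\to\cdots\to M_j\to A$ is $j$.

\begin{theorem}\label{thm:RB}
If $t\leR u$, then $t\leB u$.
\end{theorem}
\begin{proof}
The relation $\leR$ is stable, by $\beta$-invariance and the rule $@$. To apply
Lemma~\ref{lem:neutral}, suppose $y\,t_1\cdots t_m\leR u$.

The left term has type $A$ in the environment $y:[\zero^m\to A]$. So $u$ is head
normalizing, and its hnf has this typing too. As $A$ is an atom, the hnf has no
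leading abstraction. The axiom for its head variable appears in the environment,
so the head is $y$, with type $\zero^m\to A$. Hence the hnf is
$y\,u_1\cdots u_m$ for some terms $u_i$.

Now let $(\Gamma,L)\in\semr{t_i}$. Choose $N$ greater than the length of every
type in $\Gamma(y)$, and put
\[
B=\zero^N\to A,\qquad H=\zero^{i-1}\to[L]\to\zero^{m-i}\to B.
\]
In the environment $\Gamma+y:[H]$, the term $y\,t_1\cdots t_m$ has type $B$, and
therefore so has $y\,u_1\cdots u_m$. In the latter derivation, the type of the
head belongs to $\Gamma(y)+[H]$ and has length at least $N$, so it is $H$. The
$m$ applications then have only one right premise in all, which gives $u_i$ the
type $L$ in the remaining environment $\Gamma$. Thus $t_i\leR u_i$.\qed
\end{proof}

\paragraph{Separating by Contexts.}
Let $\Omega$ be the black painting of $(\lambda x.xx)(\lambda x.xx)$. Any term
with $\Omega$ in head position has infinite cost. We write $\Omega^j$ for a
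sequence of $j$ copies of it. The white \emph{tupler} of arity $a$ is
$\Tup a=\lambda_\circ z_1\ldots z_a\,z.\,z\circ z_1\circ\cdots\circ z_a$. It
consumes each black-applied argument in one interaction, so
\begin{align}
\cost(\lambda_\bullet\vec x.\,\Tup a\bullet p_1\bullet\cdots\bullet p_j)
 &=j\qquad\text{if }j\le a,\label{eq:few}\\
\cost(\Tup a\bullet p_1\bullet\cdots\bullet p_a\bullet s\bullet\vec r\,)
 &=a+1+\cost((s\circ p_1\circ\cdots\circ p_a)\bullet\vec r\,).\label{eq:many}
\end{align}

\begin{theorem}\label{thm:IB}
If $t\leI u$, then $t\leB u$.
\end{theorem}
\begin{proof}
Enumerate the variables as $v_1,v_2,\dots$. For $K\ge1$, assign $\Tup{jK}$ to
$v_j$, and let $t^K$ be $\bl t$ with each free variable replaced by its tupler.
Define $t\RR u$ to mean that, for all sufficiently large $K$,
\begin{equation}\label{eq:R}
\cost(u^K\bullet\vec r\,)\le\cost(t^K\bullet\vec r\,)
\quad\text{for every sequence $\vec r$ of checkers terms.}
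\end{equation}
This relation contains $\leI$: use the context
$(\lambda_\bullet v_1\ldots v_j.\plug\cdot)\bullet\Tup K\bullet\cdots
\bullet\Tup{jK}\bullet\vec r$ with $j$ large, which performs the substitution
silently. It is stable by Corollary~\ref{cor:basic}(1), and because
$(t\,v_j)^K=t^K\bullet\Tup{jK}$.

To apply Lemma~\ref{lem:neutral}, suppose $t=y\,t_1\cdots t_m\RR u$. For large
$K$ we have $\cost(t^K)=m$ by~\eqref{eq:few}, so $\cost(u^K)$ is finite. By
Corollary~\ref{cor:basic}(2), $u$ is head normalizing, and by stability we may
assume $u=\lambda x_1\ldots x_n.y'u_1\cdots u_l$. Take any $K>m+n+l$ for
which~\eqref{eq:R} holds. Let $\Tup a$ and $\Tup b$ be the tuplers assigned to
$y$ and $y'$, so $a$ and $b$ are positive multiples of $K$. We test~\eqref{eq:R}
in three ways.

\smallskip\noindent\emph{The head.}
Take $\vec r=\Omega^{a-m},z,\Omega^b$, with $z$ a variable. By~\eqref{eq:many},
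$t^K\bullet\vec r$ has finite cost, and hence so has $u^K\bullet\vec r$. Since
$n<a-m$, the first $n$ head steps of the latter replace each $x_j$ by $\Omega$.
So $y'$ is none of the $x_j$, and these steps lead to a term
\[
\Tup b\bullet p_1\bullet\cdots\bullet p_l\bullet\Omega^{a-m-n}
\bullet z\bullet\Omega^b.
\]
By~\eqref{eq:many}, argument number $b+1$ moves to head position. It is not one
of the $p_j$, since $b>l$, and it cannot be $\Omega$. It is therefore $z$, which
means that $a-b=m+n-l$. This number is a multiple of $K$ of absolute value less
than $K$, so it is $0$. Thus $y'=y$ and $l=m+n$.

\smallskip\noindent\emph{The abstractions.}
Take $\vec r$ empty. By~\eqref{eq:few}, the inequality reads $m+n\le m$. Hence
$n=0$ and $u=y\,u_1\cdots u_m$.

\smallskip\noindent\emph{The arguments.}
For $1\le i\le m$, let $S=\lambda_\circ z_1\ldots z_a.z_i$. For every $\vec r$,
equation~\eqref{eq:many} and $a$ silent head steps give
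\[
\cost(t^K\bullet\Omega^{a-m}\bullet S\bullet\vec r\,)
=a+1+\cost(t_i^K\bullet\vec r\,),
\]
and likewise for $u$ and $u_i$. So~\eqref{eq:R} holds for $t_i$ and $u_i$. Since
$K$ was any sufficiently large number, $t_i\RR u_i$.\qed
\end{proof}

\begin{remark}
Arguments are supplied by \emph{black} applications so that both terms pay the
same on the way to a subterm, even when $t$ is $\eta$-expanded along that way.
This matters for pairs such as $t=\lambda z.y\,x\,z$ and
$u=y\,(\lambda z.x\,z)$, whose first difference is an expansion in $t$. The
base case of the B\"ohm-out lemma in the appendix of~\cite{LMMV} considers only
expansions in $u$. Our contexts use both colors, as the definition of $\leI$
allows. The supplementary claim of~\cite{LMMV} that white head contexts suffice
is not part of the main theorem, and we do not address it.
\end{remark}

\section{Replacement in Place of Compositionality}\label{sec:replace}

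It remains to pass from typings to contexts. An example shows the whole idea.

\begin{example}
The first judgment below is a typing of $\lambda_\bullet z.x\bullet z$, and the
second is a whiter and cheaper typing of $x$:
\[
x:[\zero\arr\circ A]\vdash^1\lambda_\bullet z.x\bullet z:\zero\arr\bullet A,
\qquad\quad
x:[\zero\arr\circ A]\vdash^0x:\zero\arr\circ A.
\]
One flip turns the second into $x:[\zero\arr\circ A]\vdash^1x:\zero\arr\bullet A$.
Now $x$ can stand in for its expansion in any derivation that uses the first
judgment.
\end{example}

\begin{lemma}[Flipping back]\label{lem:back}
Let $(\Gamma',L',k')\in\sem s$ and $(\Gamma',L',k')\preceq(\Gamma,L,k)$. Then
$\Gamma\vdash^{k''}s:L$ is derivable, using flips, for some $k''\le k$.
\end{lemma}
\begin{proof}
Let $w$ be the number of whitened arrows, and take a derivation of
$\Gamma'\vdash^{k'}s:L'$. Each element $L'_0$ of each $\Gamma'(x)$ comes from an
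axiom $x:[L'_0]\vdash^0x:L'_0$. Let $L_0$ be the corresponding element of
$\Gamma(x)$. Replace that axiom by $x:[L_0]\vdash^0x:L_0$, followed by the flips
that turn $L_0$ into $L'_0$. The rules below receive the same types as before,
and the final environment becomes $\Gamma$. At the end of the derivation, add
the flips that turn $L'$ into $L$. We have used $w$ flips in all, so the index
is $k'+w\le k$.\qed
\end{proof}

\begin{theorem}\label{thm:PI}
If $t\leP u$, then $t\leI u$.
\end{theorem}
\begin{proof}
Let $C$ be a checkers context with $k=\cost(C\plug{\bl t})$ finite. By
Theorem~\ref{thm:adequacy}, $C\plug{\bl t}$ has a pure derivation of index $k$.
Consider its subderivations, possibly none, for the occurrence of $\bl t$ in the
hole. By the hypothesis and Lemma~\ref{lem:back}, each can be replaced by a
derivation for $\bl u$ with the same environment, the same type, and no greater
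index. The rules that type $C$ still apply, so $C\plug{\bl u}$ has a derivation
of index at most $k$. By Theorem~\ref{thm:adequacy},
$\cost(C\plug{\bl u})\le k$.\qed
\end{proof}

\paragraph{Wrapping Up.}
The implications above form two cycles, which together give the main theorem
of~\cite{LMMV}.

\begin{theorem}\label{thm:main}
For all $t,u\in\Lambda$, these four conditions are equivalent:
\begin{enumerate}
\item $t\leB u$ \ (B\"ohm preorder up to $\eta$-reductions);
\item $t\leP u$ \ (polarized whiter-cheaper preorder);
\item $t\leI u$ \ (interaction improvement);
\item $t\leR u$ \ (relational preorder).
\end{enumerate}
\end{theorem}
\begin{proof}
$(1\Rightarrow2)$ is Theorem~\ref{thm:BP}, $(2\Rightarrow3)$ is
Theorem~\ref{thm:PI}, and $(3\Rightarrow1)$ is Theorem~\ref{thm:IB}.
For $(2\Rightarrow4)$, typings related by $\preceq$ have the same erasure,
so~\eqref{eq:erase} applies. Finally, $(4\Rightarrow1)$ is
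Theorem~\ref{thm:RB}.\qed
\end{proof}

\section{Conclusions}

The characterization of interaction improvement does not depend on making the
colors of a term and of its context agree. A disagreement can be recorded at
unit cost and carried through reduction until it meets a redex. There the
triangle inequality for $\delta$ shows that it has been paid for. This
observation, inside a subject reduction proof that is needed in any case, takes
the place of the repainting argument.

\paragraph{Future Work.}
The rule $\mathsf{flip}$ makes sense whenever multi types carry colors. It is
natural to try it on the call-by-value and call-by-need extensions proposed
in~\cite{LMMV}, and on calculi with more colors and a metric between them. We
have not investigated these cases.

\begin{thebibliography}{99}

\bibitem{ALMV}
Accattoli, B., Lancelot, A., Manzonetto, G., Vanoni, G.: Interaction
equivalence. Proc. ACM Program. Lang. \textbf{9}(POPL) (2025). arXiv:2409.18709

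\bibitem{BP}
Barbarossa, D., Pistone, P.: Tropical mathematics and the lambda calculus I:
Metric and differential analysis of effectful programs. arXiv:2311.15704 (2023)

\bibitem{Barendregt}
Barendregt, H.P.: The Lambda Calculus: Its Syntax and Semantics. North-Holland,
revised edn. (1984)

\bibitem{BCD}
Barendregt, H.P., Coppo, M., Dezani-Ciancaglini, M.: A filter lambda model and
the completeness of type assignment. J. Symb. Log. \textbf{48}(4) (1983)

\bibitem{Bohm}
B\"ohm, C.: Alcune propriet\`a delle forme $\beta$-$\eta$-normali nel
$\lambda$-$K$-calcolo. Pubblicazioni dell'Istituto per le Applicazioni del
Calcolo \textbf{696} (1968)

\bibitem{BMR}
Breuvart, F., Manzonetto, G., Ruoppolo, D.: Relational graph models at work.
Log. Methods Comput. Sci. \textbf{14}(3:2) (2018)

\bibitem{BKV}
Bucciarelli, A., Kesner, D., Ventura, D.: Non-idempotent intersection types for
the lambda-calculus. Log. J. IGPL \textbf{25}(4) (2017)

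\bibitem{Carvalho}
de Carvalho, D.: Execution time of $\lambda$-terms via denotational semantics
and intersection types. Math. Struct. Comput. Sci. \textbf{28}(7) (2018)

\bibitem{Hyland}
Hyland, M.: A syntactic characterization of the equality in some models for the
lambda calculus. J. London Math. Soc. (2) \textbf{12} (1976)

\bibitem{HNPR}
Hyland, M., Nagayama, M., Power, J., Rosolini, G.: A category theoretic
formulation for Engeler-style models of the untyped $\lambda$-calculus.
Electron. Notes Theor. Comput. Sci. \textbf{161} (2006)

\bibitem{LairdMMP}
Laird, J., Manzonetto, G., McCusker, G., Pagani, M.: Weighted relational models
of typed lambda-calculi. In: LICS (2013)

\bibitem{LMMV}
Lancelot, A., Manzonetto, G., McCusker, G., Vanoni, G.: Interaction
improvement. Extended version, arXiv:2601.01638 (2026)

\bibitem{Lassen}
Lassen, S.B.: Bisimulation in untyped lambda calculus: B\"ohm trees and
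bisimulation up to context. Electron. Notes Theor. Comput. Sci. \textbf{20}
(1999)

\bibitem{Morris}
Morris, J.H.: Lambda-Calculus Models of Programming Languages. Ph.D. thesis,
MIT (1968)

\bibitem{Ronchi}
Ronchi Della Rocca, S.: Characterization theorems for a filter lambda model.
Inf. Control \textbf{54}(3) (1982)

\bibitem{Sands}
Sands, D.: Total correctness by local improvement in the transformation of
functional programs. ACM Trans. Program. Lang. Syst. \textbf{18}(2) (1996)

\end{thebibliography}
\end{document}
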